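# The Cost of Exhausting Error-Prone Patterns in Typical LDPC Codes

Claude

*Autonomous unpublished manuscript*

*Abstract*— This paper bounds the work needed to list all small stopping sets and trapping sets of a typical $(c,d)$-regular low-density parity-check (LDPC) code of length $n$. Let $\theta=1+\log(c-1)/\log(d-1)$. A deterministic algorithm exhausts the patterns of size at most $n^\sigma$ in polynomial time if $\sigma<1-1/\theta$, and otherwise in time $\exp(n^{1-\theta(1-\sigma)+\delta})$ for any $\delta>0$. For $(3,6)$ codes the polynomial range reaches $n^{0.3}$. Conversely, the sum-of-squares hierarchy needs degree $n^{1-\theta^*(1-\sigma)-\delta}$ to prove that the stopping distance, or even the Hamming distance, exceeds $n^\sigma$. This holds for every regular ensemble with $c\ge3$ and design rate at least $1/2$. When $d-1$ is a power of two, $\theta^*-1=3(\theta-1)$, and for fixed $c$ the two exponents approach each other as $d$ grows. In particular, for typical codes of sufficiently high rate, no polynomial-size level of the hierarchy certifies distance $n^\delta$, although the true distance is linear.

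## I. INTRODUCTION

The error floor of an LDPC code [1] under iterative decoding is governed by small substructures of its Tanner graph. These are the stopping sets on the binary erasure channel (BEC) [2] and the trapping sets on other channels [3]. Simulation may find such patterns, but it cannot show that none has been missed.

Wang, Kulkarni, and Poor [4] gave an exhaustive search that reaches stopping sets of size 13 at lengths near 500. Later searches are faster in practice [5], [6], but to our knowledge their running-time guarantees remain exponential in the size sought. In the worst case the problem is NP-hard [4], [7].

Worst-case hardness says little about a code drawn from an ensemble. A random regular code with variable degree at least three has linear stopping distance with high probability [8]. That statement, however, gives no guarantee for the particular code that was drawn. The remaining question is how far exhaustion can be carried on such a code, and at what cost.

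Fix degrees $3\le c\le d$, and let $q$ be the largest power of two not exceeding $d-1$. Put
$$g=(c-1)(d-1),\qquad \theta=1+\frac{\log(c-1)}{\log(d-1)},\qquad \theta^*=1+\frac{3\log(c-1)}{\log q},$$
and let $\beta=1-1/\theta=\log(c-1)/\log g$ and $\beta^*=1-1/\theta^*$. We obtain the following for a typical code.

1) Patterns of size up to $n^\sigma$, with $\sigma<\beta$, can be exhausted in polynomial time. For larger $\sigma$, the logarithm of the running time is at most about $n^{1-\theta(1-\sigma)}$, which is polynomially smaller than the pattern size (*Theorem 2*).
2) The same computation certifies a frame-error rate (FER) of $\exp(-\Omega(n^\sigma))$ on BECs with small erasure probability (*Corollary 1*).
3) If $q\ge c-1$ and $\sigma>\beta^*$, sum-of-squares certificates of distance $n^\sigma$ need degree about $n^{1-\theta^*(1-\sigma)}$ (*Theorem 1*).

The nearest earlier positive results use short cycles. The tree bound [9] certifies the exponent $\beta/2$ for Gallager's large-girth construction [1]. It would reach $\beta$ only for graphs whose girth asymptotically meets the Moore bound. Girth and its relaxations also certify small-set expansion [10], [11]. Our test compares the density of small subgraphs with that of a random graph, in the spirit of the log-density method [12], and its analysis uses a closure argument of the kind found in [13].

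The lower bound uses the pseudo-expectation of Grigoriev [14] and Schoenebeck [15]. Its new ingredient is a linear system whose *zero* states form a codeword of very small weight.

Section II fixes the notation. Section III proves the lower bound, and Section IV gives the algorithm. Section V tabulates the exponents and Section VI concludes. Two counting arguments are deferred to the appendices.

## II. PRELIMINARY & FORMULATION

### A. Code Representation

A $(c,d)$-regular Tanner graph $G$ has $n$ variable nodes of degree $c$ and $cn/d$ check nodes of degree $d$. The edges at each node are numbered, and the numbers are called *ports*.

A property holds for *typical* codes if it holds with probability $1-o(1)$ for a uniformly random simple such graph. We compute in the configuration model, in which the half-edges on the two sides are matched uniformly at random. That model is simple with probability bounded away from zero, so statements of probability $1-o(1)$ carry over. Logarithms are binary. Implied constants may depend on $c$, $d$, and other fixed parameters.

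### B. Stopping Sets & Trapping Sets

For a set $S$ of variable nodes, $G_S$ consists of $S$, its edges, and the adjacent checks. Following [4], $S$ is a *$k$-out trapping set* if $G_S$ has exactly $k$ checks of degree one. A *stopping set* is a $0$-out trapping set.

The stopping distance $d_S$ is the least size of a nonempty stopping set. It is at most the Hamming distance $d_H$. A near-codeword with $b$ unsatisfied checks is a $k$-out trapping set for some $k\le b$.

### C. Local Sparsity

For a graph $F$, let $|F|$ be its number of edges. Its *excess* $\operatorname{ex}(F)$ is the number of edges minus the number of nodes.

*Definition 1:* $G$ is *$(\ell,J)$-sparse* if $|F|\ge\ell\operatorname{ex}(F)$ for every subgraph $F$ with $|F|\le\ell J$.

Both sides are additive over components, so it suffices to test connected subgraphs.

*Proposition 1:* There is a constant $C_0$ such that typical codes are $(\ell,J)$-sparse whenever $\ell,J\ge1$ and $g^{\ell/2}J(\log n)^{C_0}\le n$.

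The proof is in APPENDIX I.

## III. HARDNESS FOR TYPICAL CODES

### A. Existing Results

Approximating the stopping distance is NP-hard [16], and computing the Hamming distance is NP-hard even for regular LDPC codes [17]. These results concern specially built instances.

For random LDPC codes, Ghazi and Lee [18] proved hierarchy lower bounds for decoding a constant fraction of errors. Conjectured hardness of certifying expansion in random graphs is used in [19], [20]. The bound below is unconditional within its hierarchy, and it applies at distances polynomially smaller than $n$.

### B. The Sum-of-Squares Bound

Let $o_a(\mathbf x)$ be the indicator that $\mathbf x\in\{0,1\}^n$ violates check $a$. A *degree-$D$ pseudo-expectation anchored at $v$* is a linear map $\tilde{\mathsf E}$ on the real functions on $\{0,1\}^n$ of degree at most $2D$ such that
$$\tilde{\mathsf E}[1]=1,\qquad \tilde{\mathsf E}[f^2]\ge0,\qquad \tilde{\mathsf E}[o_af]=0,\qquad \tilde{\mathsf E}[(1-x_v)f]=0.$$
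In the last three conditions, $f$ ranges over the functions of degree at most $D$, $2D-d$, and $2D-1$, respectively.

Let $\mathrm{SOS}_D(G)$ be the least value of $\tilde{\mathsf E}[\sum_ix_i]$ over all anchors and all such maps. This is the lower bound on $d_H$ given by the sum-of-squares hierarchy [21], through semidefinite programs of size $n^{O(D)}$. The relaxation only gets weaker if the parity constraints are replaced by the stopping-set constraints, or the anchor by $\sum_ix_i\ge1$.

*Theorem 1:* Suppose $q\ge c-1$. Fix $\beta^*<\sigma<1$ and $\delta>0$. Typical codes satisfy
$$\mathrm{SOS}_D(G)\le n^\sigma\qquad\text{for all }D\le n^{1-\theta^*(1-\sigma)-\delta}.$$

The hypothesis $q\ge c-1$ holds whenever $c=3$ or $d\ge2c$.

For the proof, put $\gamma=1-\theta^*(1-\sigma)$ and assume $\delta<\gamma$. Let $r$ be the least even integer with $q^r\ge n^{1-\sigma}\log n$, and set
$$p=q^{-r},\qquad L=n^{\gamma-\delta/2}.$$

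### C. A Linear System Whose Zeros Form a Codeword

*1) The lifted graph:* We first reduce the check degree to $q+1$. The graph $\tilde G$ has copies $(v,t)$, $0\le t\le q$, of each variable node $v$, and copies $(a,i)$, $i\in\mathbb Z_d$, of each check $a$. An edge from $v$ to port $\pi$ of $a$ has $q+1$ *lifts*, joining $(v,t)$ to $(a,\pi-t)$.

Thus $\tilde G$ is $(c,q+1)$-regular. Since $q+1\le d$,

> (∗) each node of $\tilde G$ meets at most one lift of any given edge of $G$.

*2) The equations:* Identify $\{0,\dots,q\}$ with $\mathbb F_q\cup\{\infty\}$. For $t\in\mathbb F_q$ put
$$M_t=\begin{pmatrix}1&t\\0&1\end{pmatrix},\quad\omega_t=t^2,\qquad\text{and let}\qquad M_\infty=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad\omega_\infty=0.$$
The first rows $m_t$ of these $q+1$ matrices are pairwise linearly independent.

Every node $u$ of $\tilde G$ carries a state $z_u$. A variable state is $z=(z_1,\dots,z_{r/2})$. A check state is $z'=(\alpha,z'_1,\dots,z'_{r/2})$. Here $\alpha\in\mathbb F_q$ and $z_i,z'_i\in\mathbb F_q^2$. Define surjective linear maps onto $\mathbb F_q^r$ by
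$$A_tz=(M_tz_1,\dots,M_tz_{r/2}),\qquad B_tz'=(\alpha,\,M_tz'_1,\dots,M_tz'_{r/2-1},\,m_tz'_{r/2}).$$
Their coordinate blocks are staggered. Those of $A_t$ are $\{1,2\},\{3,4\},\dots,\{r-1,r\}$. Those of $B_t$ are $\{1\},\{2,3\},\dots,\{r-2,r-1\},\{r\}$. This arrangement was suggested by the lattice chains of the Bruhat–Tits tree [22].

Let $e$ join $(v,t)$ to $(a,i)$, and let $t'\in\{0,\dots,c-1\}$ be its port at $v$. Note that $c-1\le q$. The equation on $e$ is
$$B_tz_{(a,i)}+U_eA_{t'}z_{(v,t)}=(0,\dots,0,\omega_t),\tag{1}$$
where $U_e$ is an invertible lower-triangular matrix to be chosen. Define
$$y_u=\mathbf 1[z_u=0],\qquad x_v=\Big(\sum_{t}y_{(v,t)}\Big)\bmod2.\tag{2}$$

*Lemma 1:* If (1) holds on all edges at the copies of $a$, then $\mathbf x$ satisfies check $a$.

*Proof:* Fix a copy of $a$ with state $z'$, and write $z'_{r/2}=(\zeta_1,\zeta_2)$. Its neighbor with index $t$ has state zero exactly when $B_tz'=(0,\dots,0,\omega_t)$. This requires all other components of $z'$ to vanish. It also requires $t^2+\zeta_2t+\zeta_1=0$ if $t\in\mathbb F_q$, and $\zeta_2=0$ if $t=\infty$.

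If $\zeta_2\ne0$, the quadratic has zero or two roots, because the characteristic is two. If $\zeta_2=0$, it has one root and $t=\infty$ also qualifies. (These lines form the classical dual hyperoval.) So every copy of $a$ has an even number of neighbors with state zero. Summing over the copies proves the claim. ∎

*3) Consequences of the equations:* A *combination* $\lambda$ assigns a row vector $\lambda_e\in\mathbb F_q^r$ to each edge of $\tilde G$. Its *support* is the subgraph formed by the edges with $\lambda_e\ne0$, and $|\lambda|$ counts these edges.

Multiplying (1) by $\lambda_e$ and summing gives an equation $\sum_u\mu_uz_u=\omega(\lambda)$. We say that $\lambda$ *derives* $\mu$. Its *boundary* is $\partial\lambda=\{u:\mu_u\ne0\}$. By surjectivity, every leaf of the support lies in the boundary.

A node is *plain* if it has degree two in the support and is not in the boundary. The *height* of an edge is the index of the last nonzero entry of $\lambda_e$. This equals the index of the last nonzero entry of $\lambda_eU_e$.

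*Lemma 2:* No cycle of the support consists only of plain nodes. On a path with plain interior nodes, the heights fall by one per edge toward a single node of the path. If that node is interior, its two edges have equal height. Consequently, if the path has $m$ edges, end heights $h_1,h_2$, and least height $h_0$, then
$$m\le2r,\qquad h_0\le\tfrac12(h_1+h_2-m)+1.\tag{3}$$

*Proof:* At a plain node, two nonzero row vectors satisfy $\nu A_t=\nu'A_{t'}$ or $\nu B_t=\nu'B_{t'}$, with $t\ne t'$. Since $m_t$ and $m_{t'}$ are independent, both vectors vanish on the block $\{r\}$ at a check. On every other block the maps are invertible, so $\nu$ and $\nu'$ have the same last nonzero block. If that block is $\{h,h+1\}$, independence of $m_t$ and $m_{t'}$ shows that the heights are not both $h$.

Direct an edge toward its variable end if its height is even, and toward its check end otherwise. By the previous paragraph, at least one edge points into each plain node. If both do, their heights are equal. If only one does, it is higher than the other by one.

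On a cycle of plain nodes, the heights would therefore decrease all the way around, which is impossible. On a path, all edges point toward one node. Hence $m\le(h_1-h_0+1)+(h_2-h_0+1)$, which gives (3). ∎

So no linear information travels farther than $2r$ edges along an unbranched path. The next lemma, proved in APPENDIX II, controls branching.

*Lemma 3:* For typical codes, the matrices $U_e$ can be chosen so that the following hold, with $K=O(\log n)$.

(a) If $|\lambda|\le L$, then $|\lambda|\le K|\partial\lambda|$.

(b) Among combinations with connected support and $|\lambda|\le L$, let $n_u$ have boundary $\{u\}$ and let $n_{uu'}$ have boundary $\{u,u'\}$. Then $\sum n_u=o(n)$ and $\sum n_{uu'}=O(n^2)$. The latter sum is $o(n/p)$ when restricted to pairs of copies of the same node.

### D. Proof of Theorem 1

*Step 1: A pseudo-expectation on the states.* This step follows [14], [15]. For a linear form $\mu=(\mu_u)$, let $|\mu|$ count the nodes with $\mu_u\ne0$. Let $\chi_\mu=(-1)^{\operatorname{Tr}\sum_u\mu_uz_u}$, where $\operatorname{Tr}$ is the trace to $\mathbb F_2$. Put $D_0=\lfloor L/(2K)\rfloor$.

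Call $\mu$ *derivable* if $|\mu|\le D_0$ and some $\lambda$ with $|\lambda|\le L$ derives it. By Lemma 3(a), such a $\lambda$ has $|\lambda|\le L/2$. It is unique, because the sum of two choices has at most $L$ edges and empty boundary. Likewise, if $\mu$ and $\mu'$ are derivable and $|\mu+\mu'|\le D_0$, the sum of their combinations derives $\mu+\mu'$.

For $|\mu|\le D_0$ define
$$\hat{\mathsf E}[\chi_\mu]=\begin{cases}(-1)^{\operatorname{Tr}\omega(\lambda)}&\text{if $\mu$ is derivable, by $\lambda$},\\0&\text{otherwise.}\end{cases}$$
On forms with $|\mu|\le D_0/2$, derivability of $\mu+\mu'$ is an equivalence relation. Within a class with representative $\mu_0$,
$$\hat{\mathsf E}[\chi_\mu\chi_{\mu'}]=\hat{\mathsf E}[\chi_{\mu+\mu_0}]\,\hat{\mathsf E}[\chi_{\mu'+\mu_0}],$$
and across classes the left side is zero. Hence $\hat{\mathsf E}[f^2]\ge0$ for every $f$ in the span of these characters. In particular, $\hat{\mathsf E}$ respects pointwise inequalities between functions of boundedly many nodes.

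The indicator $I_e$ of (1) is the average of $(-1)^{\operatorname{Tr}\omega(\lambda)}\chi_\mu$ over all $\lambda$ supported within $e$, where $\mu$ is the form that $\lambda$ derives. Therefore $\hat{\mathsf E}[I_ef]=\hat{\mathsf E}[f]$ whenever each term of $f$ depends on at most $D_0-2$ nodes. Apply this to all edges at the copies of a check $a$. Lemma 1 gives $\hat{\mathsf E}[o_a(\mathbf x)f]=0$ whenever each term of $f$ depends on at most $D_0-O(1)$ nodes.

*Step 2: Two moments.* We have $y_u=p\sum_\mu\chi_\mu$, summed over the $1/p$ forms supported within $u$. So $\hat{\mathsf E}[y_u]\le p(1+n_u)$, and $\hat{\mathsf E}[y_u]=p$ if $n_u=0$. Uniqueness of derivations gives $1+n_u\le1/p$.

By Lemma 3(a), every component of a support contains a boundary node. So for $u\ne u'$,
$$\hat{\mathsf E}[y_uy_{u'}]\le p^2\big((1+n_u)(1+n_{u'})+n_{uu'}\big).\tag{4}$$

Let $T=\sum_vx_v$. From (2),
$$\sum_ty_{(v,t)}-\sum_{t\ne t'}y_{(v,t)}y_{(v,t')}\ \le\ x_v\ \le\ \sum_ty_{(v,t)}.$$
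The right inequality, (4), Lemma 3(b), and $pn\ge1$ give $\hat{\mathsf E}[T^2]=O(p^2n^2)$.

Next, $(1+n_u)(1+n_{u'})\le1+(n_u+n_{u'})/p$. So the sum of (4) over pairs of copies of the same variable node is $O(p^2n)+o(pn)=o(pn)$. The left inequality then gives
$$\hat{\mathsf E}[T]\ge p\big((q+1)n-o(n)\big)-o(pn)\ge pn.$$

*Step 3: Anchoring.* Since $\hat{\mathsf E}[T^2]=\sum_v\hat{\mathsf E}[x_vT]$ and every term is nonnegative, some $v$ has $\hat{\mathsf E}[x_v]>0$ and $\hat{\mathsf E}[x_vT]\le O(pn)\,\hat{\mathsf E}[x_v]$. Define
$$\tilde{\mathsf E}[f]=\hat{\mathsf E}[x_vf(\mathbf x)]\big/\hat{\mathsf E}[x_v].$$
Each $x_i$ depends on $q+1$ nodes, and $D\le n^{\gamma-\delta}=o(D_0)$. Also $x_vf^2=(x_vf)^2$. By Step 1, $\tilde{\mathsf E}$ is a degree-$D$ pseudo-expectation anchored at $v$. Its value is $O(pn)=O(n^\sigma/\log n)$, which is at most $n^\sigma$ for large $n$. ∎

## IV. EXHAUSTING THE STOPPING SETS & TRAPPING SETS

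### A. From Local Sparsity to Large Distance

The tree bound counts walks that end at different nodes. We allow walks twice as long and bound how many can end at the same node. We also start them from many nodes at once. The resulting statement is deterministic.

*Proposition 2:* Let $\ell\ge4c$, $R\ge3$, and $M\ge4$ be integers. Put
$$J=R(M+1),\qquad\rho=\Big\lfloor\Big(1-\frac2R\Big)\frac\ell2\Big\rfloor,\qquad s_0=2^{-R-2}M(c-1)^{\rho-1}.$$
If $G$ is $(\ell,J)$-sparse, every $k$-out trapping set $S$ with $k\le M/4$ has $|S|\le2k$ or $|S|\ge s_0$.

*Proof:* Suppose first that $|S|<M$. The graph $G_S$ has $c|S|\le\ell J$ edges and at most $(c|S|+k)/2$ checks. Thus
$$\tfrac12\big((c-2)|S|-k\big)\le\operatorname{ex}(G_S)\le c|S|/\ell\le|S|/4,$$
and $|S|\le2k$.

Now suppose $|S|\ge M$. Choose $M$ nodes of $S$, including every node adjacent to a degree-one check of $G_S$. Let $F$ initially consist of these nodes, with no edges.

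*Closing $F$.* Put $\ell'=(1-1/R)\ell$. An *extension* adds to $F$ some $\Delta\ge1$ edges of $G_S$, together with their endpoints. It is *cheap* if $\Delta\le R\ell$ and it raises the excess by at least $\Delta/\ell'$. While a cheap extension exists, perform one with the fewest edges. By minimality, none of its new nodes is a leaf.

Throughout this process $|F|\le\ell'(\operatorname{ex}(F)+M)$. If $|F|\le R\ell M$ before a step, then $|F|\le\ell J$ after it. Sparsity then gives $\operatorname{ex}(F)\le|F|/\ell$, and the invariant yields $|F|\le R\ell M$ again. So the process ends with $|F|\le R\ell M$ and no cheap extension.

*Many edges leave $F$.* Let $F$ have $N\ge M$ variable nodes. Its checks have degree at least two in $F$, so
$$|F|\le2N+2\operatorname{ex}(F)\le2N+2cN/\ell\le5N/2.$$
At least $cN-5N/2\ge M/2$ edges outside $F$ therefore meet variable nodes of $F$. At least $M/4$ of them lead to checks of degree at least two in $G_S$.

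*Many paths leave $F$.* Consider non-backtracking walks in $G_S$ that start along one of these edges and have at most $2\rho$ edges. Such a walk never returns to $F$ or meets itself. Otherwise, its portion up to the first such event would raise the excess by one using at most $2\rho\le\ell'$ edges, which is cheap.

So each variable node reached lies outside $F$, and all its checks have degree at least two in $G_S$. The walk has $c-1$ continuations at each variable node and at least one at each check. There are thus at least $(M/4)(c-1)^{\rho-1}$ such paths with $2\rho$ edges.

*Few paths share an endpoint.* Fix an endpoint $v\in S$. Select paths ending at $v$ one at a time, each containing an edge not on the earlier ones. The first leaves the excess unchanged, and each later one raises it by at least one.

If $R$ paths could be selected, they would add at most $(R-2)\ell<(R-1)\ell'$ edges and raise the excess by at least $R-1$. This would be cheap. Hence fewer than $R$ paths cover the union of all paths to $v$, and this union has at most $(R-2)\ell$ edges. As it is not cheap, it raises the excess by less than $R$.

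Contract $F$ to one node. The union becomes a connected graph whose binary cycle space has dimension less than $R$. Any two paths from the contracted node to $v$ differ by an element of that space, so there are at most $2^R$ of them. Dividing the number of paths by $2^R$ gives $|S|\ge s_0$. ∎

### B. The Algorithm

**Algorithm 1** Exhaustion by testing local sparsity

1: **Input:** $G$, integers $\ell,R,M$ as in Proposition 2, and $k_0\le M/4$.
2: **for** every connected subgraph $F$ with $|F|\le\ell R(M+1)$ **do**
3: &emsp;**if** $|F|<\ell\operatorname{ex}(F)$ **then** stop and report "undecided."
4: **end for**
5: **Output:** all nonempty sets of at most $2k_0$ variable nodes that are $k$-out trapping sets with $k\le k_0$.

By Proposition 2, any list that the algorithm outputs contains every nonempty $k$-out trapping set with $k\le k_0$ and size below $s_0$. This is true for every input graph.

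*Theorem 2:* Fix $0<\sigma<1$, $\delta>0$, and $k_0\ge0$. With suitable parameters, Algorithm 1 lists, for typical codes, all nonempty $k$-out trapping sets with $k\le k_0$ and size at most $n^\sigma$. In doing so it certifies $d_H\ge d_S>n^\sigma$. Its running time is polynomial if $\sigma<\beta$, and at most $\exp(n^{1-\theta(1-\sigma)+\delta})$ if $\sigma\ge\beta$.

*Proof:* Put $J=R(M+1)$, and let $\ell$ be the largest integer with $g^{\ell/2}J(\log n)^{C_0}\le n$. By Proposition 1, typical codes pass the test.

There are $n2^{O(\ell J)}$ connected subgraphs with at most $\ell J$ edges, and they can be enumerated within the same bound. Since $\ell\le\log n$, the total time is $n^{O(J)}$.

Take $R$ constant and $M=n^{\tau+o(1)}$ with $0\le\tau<1$. Then $(c-1)^{\ell/2}=n^{\beta(1-\tau)-o(1)}$, so
$$s_0=n^{\tau+\beta(1-\tau)(1-2/R)-o(1)}.$$
This exceeds $n^\sigma$ for a large enough constant $R$, provided that $\tau+\beta(1-\tau)>\sigma$. Equivalently, we need $\tau>1-\theta(1-\sigma)$.

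If $\sigma<\beta$, take $M=4k_0+4$, so that $\tau=0$ and $J$ is constant. Otherwise take $\tau<1$ strictly between $1-\theta(1-\sigma)$ and $1-\theta(1-\sigma)+\delta$. In both cases, Proposition 2 with $k=0$ excludes nonempty stopping sets of size below $s_0$. ∎

*Corollary 1:* If Algorithm 1 outputs a list, then on the BEC with erasure probability $\epsilon$ the iterative decoder has
$$\mathrm{FER}\le n(3cd\,\epsilon)^{\lceil s_0\rceil}.$$

*Proof:* Call two variable nodes adjacent if they share a check. Decoding fails only if a nonempty stopping set is erased [2]. Each connected component of that set is a stopping set, so some connected set of $\lceil s_0\rceil$ variable nodes is erased. The adjacency graph has degree less than $cd$, so it has at most $n(3cd)^s$ connected sets of size $s$. A union bound completes the proof. ∎

## V. NUMERICAL VALUES

TABLE I lists the exponents for several ensembles. Exhaustion takes polynomial time below size $n^\beta$. Above size $n^{\beta^*}$, the sum-of-squares degree must be a positive power of $n$.

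TABLE I

| $(c,d)$ | $q$ | $\theta$ | $\theta^*$ | $\beta$ | $\beta^*$ |
|---|---|---|---|---|---|
| $(3,6)$ | 4 | 1.431 | 2.500 | 0.301 | 0.600 |
| $(4,8)$ | 4 | 1.565 | 3.377 | 0.361 | 0.704 |
| $(3,9)$ | 8 | 1.333 | 2.000 | 0.250 | 0.500 |
| $(3,33)$ | 32 | 1.200 | 1.600 | 0.167 | 0.375 |

For fixed $c$, both $\theta$ and $\theta^*$ tend to one as $d\to\infty$. The exponents in Theorems 1 and 2 then both tend to $\sigma$, and $\beta^*$ tends to zero. These results are asymptotic, and Algorithm 1 is not intended to replace the searches of [4]–[6] at lengths near 500.

## VI. CONCLUSION & FUTURE RESEARCH

On typical regular LDPC codes, exhaustion is efficient up to an explicit power of the length. Beyond that size, its cost remains subexponential in the pattern size. Above a larger explicit power, every polynomial-size level of the sum-of-squares hierarchy fails. Three questions are left open.

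1) The exponents $\theta$ and $\theta^*$ do not coincide. We conjecture that $\theta$ is the correct one. The factor three in $\theta^*$ arises because a graph of excess $j$ can have $3j$ unbranched paths.
2) Theorem 1 concerns one hierarchy of relaxations and does not exclude algorithms of other kinds.
3) Irregular ensembles, and regular ones with $q<c-1$ in the case of Theorem 1, remain to be treated.

## APPENDIX I
## COUNTING SUBGRAPHS

A *marked subgraph* is a connected subgraph $F$ of $G$, with at least one edge, together with $b$ marked nodes that include all its leaves. A node is *special* if it is marked or has degree at least three in $F$. We require at least one special node.

Write $j=\operatorname{ex}(F)$ and $w=j+b$. Then $w\ge1$, since a tree has at least two leaves and a connected leafless graph of excess zero is a cycle.

The special nodes cut $F$ into $m$ *segments*, which are paths whose ends may coincide. There are $m-j$ special nodes. Summing their degrees gives $2m\ge3(m-j-b)+b$. Hence
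$$m\le3j+2b\le3w,\qquad m-j\le2w.\tag{5}$$

A *threading* chooses a lift in $\tilde G$ of every edge of $F$, so that the two lifts at each non-special node share an endpoint above that node.

*Lemma 4:* Fix a constant $A$, and let $E\le\min(n,Aw\log n)$. The expected number of marked subgraphs with $E$ edges, excess $j$, and $b$ marks is at most
$$g^{E/2}(\log n)^{O(w)}(w/n)^j.$$
For threaded marked subgraphs, the same bound holds with $g$ replaced by $(c-1)q$.

*Proof:* Explore $F$ from a special node, for which there are at most $2n$ choices. Keep a queue of the unprocessed half-edges of $F$, and record the following.

- Record which nodes, in order of discovery, are special. For each of them, record its ports in $F$ and whether it is marked. By (5) and $E\le Aw\log n$, there are $(\log n)^{O(w)}$ choices.
- Record which $j+1$ edges lead back to discovered nodes. There are again $(\log n)^{O(w)}$ choices. For each such edge, record which queued half-edge it reaches, in at most $2E$ ways.
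- At each non-special node, record the port by which $F$ continues. There are $c-1$ choices at a variable node and $d-1$ at a check. Each type has at most $E/2$ such nodes, so there are at most $g^{E/2}$ choices in all.

A record and the graph determine at most one marked subgraph. Expose the matching while following the record. Each of the $j+1$ returning edges reaches its prescribed half-edge with conditional probability at most $1/(cn-E)\le1/n$. The expectation is therefore at most $2n\,g^{E/2}(\log n)^{O(w)}(2E/n)^{j+1}$. This is the stated bound, because $j+1\le2w$ and $E\le Aw\log n$.

For a threading, also record the lifts at the special nodes, in $2^{O(w)}$ ways. At a non-special node, the incoming lift determines a node of $\tilde G$. The continuation then has $c-1$ choices at a variable node and $q$ at a check. ∎

*Proof of Proposition 1:* Since $g\ge4$, we have $\ell\le\log n$. If sparsity fails, pass to a violating component and repeatedly delete leaves. This gives a marked subgraph with $b=0$, $1\le j\le\ell J$, and fewer than $\ell j$ edges. By Lemma 4, the expected number of these is at most
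$$\sum_{j\ge1}\ell j\left(\frac{g^{\ell/2}\,\ell J\,(\log n)^{O(1)}}{n}\right)^{j},$$
which is $o(1)$ for large enough $C_0$. ∎

## APPENDIX II
## PROOF OF *Lemma 3*

Choose the $U_e$ independently and uniformly among invertible lower-triangular matrices. Put
$$Y=(c-1)^{3r}q^r=n^{1-\gamma+o(1)}.$$
Since $d-1<2q$, we have $g^r\le Y$. By Proposition 1, typical codes are $(2r,L)$-sparse. We count combinations only on this event.

*Step 1: Projection to $G$.* Let $\lambda\ne0$ have connected support $\tilde F$, with $|\lambda|\le L$ and $b'=|\partial\lambda|$. Let $F$ be the image of $\tilde F$ in $G$, and mark the images of the boundary nodes. Define $j$, $b$, and $w$ as in APPENDIX I. Then $b\le b'$ and $w\le|F|\le L$.

By (∗), all leaves of $F$ are marked, and all nodes of $\tilde F$ above non-special nodes are plain. By Lemma 2, $F$ has a special node.

It follows that $\tilde F$ is a union of *strands*, each lifting a whole segment of $F$, with between one and $q+1$ strands per segment. Choosing one strand per segment gives a threading. By (3) and (5),
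$$|F|\le2r(3j+2b).\tag{6}$$

Given the threaded marked subgraph, there are $2^{O(w)}$ possibilities for $\tilde F$ and $\partial\lambda$. By Lemma 2, each strand has $O(r^2)$ possible height sequences. So there are $(\log n)^{O(w)}$ choices altogether.

*Step 2: One support.* Fix $G$, $\tilde F$, the boundary, and the heights $h_e$. Let $V(h)=(q-1)q^{h-1}$ be the number of row vectors of height $h$.

If each $\lambda_e$ is chosen uniformly with its prescribed height, then all the vectors $\lambda_e$ and $\lambda_eU_e$ are independent and uniform with those heights. Cancellation conditions at different nodes involve disjoint sets of these vectors. At a node $u$, cancellation determines the vector on a highest edge from the others. Writing $H_u$ for the largest height at $u$, the expected number of combinations with the fixed data is therefore at most
$$\prod_eV(h_e)\prod_{u\notin\partial\lambda}V(H_u)^{-1}.$$

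On a strand, the factors of its edges and interior nodes telescope to $V(h_0)\le q^{h_0}$, by Lemma 2. Bound $h_0$ by (3), and use $V(H)\ge q^H/2$ at the remaining nodes. The product is then at most $2^{O(w)}q^X$, where
$$X=-\frac{|\tilde F|}2+\sum_{u\in\partial\lambda}\frac{\deg u}2H_u+\sum_{u\notin\partial\lambda}\Big(\frac{\deg u}2-1\Big)H_u$$
and degrees are taken in $\tilde F$. All coefficients of the $H_u$ are nonnegative, and $H_u\le r$. Thus
$$X\le r\big(\operatorname{ex}(\tilde F)+b'\big)-|\tilde F|/2.$$

*Step 3: Multiple strands.* Let $F_i$ be the subgraph of $G$ formed by the edges with at least $i$ lifts in $\tilde F$. Then $F_1=F$ and $|\tilde F|=\sum_i|F_i|$.

By (∗), a node of $F_i$ has at least $i$ copies in $\tilde F$. Hence $\operatorname{ex}(\tilde F)\le\sum_i\operatorname{ex}(F_i)$. Sparsity gives $r\operatorname{ex}(F_i)\le|F_i|/2$ for each $i\ge2$. Therefore
$$X\le r(j+b')-|F|/2.\tag{7}$$

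*Step 4: Summation.* Let $\mathcal N(j,b,b')$ be the expected number of combinations, as in Step 1, with these parameters. Combine the threaded form of Lemma 4 with (7), and sum over the values of $|F|$ allowed by (6). This gives
$$\mathcal N(j,b,b')\le(\log n)^{O(w)}(w/n)^j(c-1)^{r(3j+2b)}q^{r(j+b')}\le\Big(\frac{wZ}n\Big)^jZ^b\,q^{r(b'-b)},\tag{8}$$
where $Z=Y(\log n)^{O(1)}=n^{1-\gamma+o(1)}$. For large $n$ we have $wZ/n\le n^{-\delta/3}$ and $q^r\le Z\le n$.

For $j\ge1$, (8) is thus at most $n^{b'-\delta j/3}$. Its sum over $j\ge1$ and $b\le b'<\delta j/6$ is $o(1)$. So with probability $1-o(1)$, every combination as in Step 1 has $j\le6b'/\delta$. By (6),
$$|\lambda|\le(q+1)|F|\le O(r)\,b'.$$
Adding this over the components of a support proves (a).

For (b), sum (8) over $j$, noting that $j=-1$ requires $b\ge2$. The expected counts are
$$O(Z)\ \text{ for }b=b'=1,\qquad O(nZ)\ \text{ for }b=b'=2,\qquad O(Z/p)\ \text{ for }b=1,\ b'=2.$$
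Since $Z=o(n)$ and $1/p\le n$, Markov's inequality gives (b) with probability $1-o(1)$.

These probabilities are over $G$ and the $U_e$ jointly. Hence a suitable choice of the $U_e$ exists for typical $G$. ∎
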